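\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\WB}{W^{\mathsf{BC}}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}
\title{Atoms for Springer fibers}
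\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Springer asked how the homology class of an irreducible component of a Springer fiber expands into Schubert classes. In type A this question has been answered for hook shapes and for shapes with two rows. We answer it for shapes with two columns and, more generally, for all nilpotent elements of height two in a simple Lie algebra of any type. In type A the expansion is multiplicity-free, and its terms are the increasing labelings of a noncrossing matching. In type C the terms are atoms of signed involutions, and the noncrossing shapes by which Hamaker and Marberg sort these atoms index the components, up to the action of the centralizer. We also expand the classes of closed Levi orbits into classes of components, which settles the two-column case of a question of Spink and Tewari.
\end{abstract}

\section{Introduction}

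Our subject is the homology of Springer fibers, and we begin by recalling these varieties. Let $G$ be a simple complex algebraic group with Lie algebra $\fg$, Borel subgroup $B$, and Weyl group $W$. The \emph{Springer fiber} of a nilpotent element $e\in\fg$ is
\[ \cB_e=\{gB\in G/B : g^{-1}\cdot e\in\fb\},\]
where $\fb$ is the Lie algebra of $B$ and the dot is the adjoint action. Its irreducible components all have the same dimension \cite{Spa}, and they are permuted by the centralizer $Z(e)\subset G$.

The classes of the Schubert varieties $X_w=\overline{BwB/B}$ form a basis for $H_*(G/B)$. Each component $C$ of $\cB_e$ therefore has an expansion
\begin{equation}\label{springer-eq}
[C]=\sum_{w\in W}c_w\,[X_w],
\end{equation}
whose coefficients are nonnegative integers. \emph{Springer's question} \cite{Springer} asks for a combinatorial description of these numbers. We say that $e$ has \emph{height two} if $e\neq0$ and $(\ad e)^3=0$, and we will answer the question for all such elements.

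\subsection{Motivation}

When $\fg=\mathfrak{sl}_n$, the components of $\cB_e$ are indexed by the standard tableaux whose shape is the Jordan type of $e$. Three families of shapes have long served as test cases: hooks, shapes with two rows, and shapes with two columns. G\"uemes \cite{Guemes} computed \eqref{springer-eq} for hooks. Spink and Tewari did so for the components that are Richardson varieties \cite{ST1} and then for two-row shapes \cite{ST2}, proving a conjecture of Precup and Sabando-Alvarez \cite{PS}. Graham and Zierau \cite{GZ} treated certain smooth components that are closed orbits of symmetric subgroups.

The two-column case, in which $e^2=0$ and the components can be singular, has remained open. The Joseph polynomials of these components are studied in \cite{KZJ,RTVZJ}. Spink and Tewari pose two expansion problems in \cite[Question 1.5]{ST2}, one of which is Springer's, and they note that neither has a known combinatorial solution for two columns.

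Our approach comes from work of Hamaker and Marberg \cite{HM} on a different family of varieties. Brion \cite{Brion} showed that the class of an orbit closure of a spherical subgroup in $G/B$ is a weighted sum of Schubert classes indexed by paths in a graph. For symmetric subgroups in types B and C, Hamaker and Marberg identified the terms with \emph{atoms} of signed involutions. They attached to each atom a noncrossing matching, its \emph{shape}, and proved that every orbit closure uses either all of the atoms of a given shape or none of them. Related descriptions in type A appear in \cite{BP,CJW}, and Marberg \cite{Marberg} has extended the method to all classical types. In these works the atoms of one shape are only a group of terms in a larger sum. We will see that for the longest signed permutation, this group of terms is the class of one $Z(e)$-orbit of components of a Springer fiber. The same organization by shapes then answers Springer's question in height two in every type.

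The centralizer of an element of height two is spherical \cite{Pan}, so Brion's path formula applies to our components in principle. The orbits of these centralizers are analyzed in \cite{CFG,PerS}. Our contribution is to name the terms of \eqref{springer-eq} explicitly, and we do this without constructing the graph of orbits.

\subsection{Outline of results}\label{outline-sect}

Write $[n]=\{1,2,\dots,n\}$. Let $\cM_n$ be the set of all collections $M$ of disjoint pairs $\{a<b\}\subset[n]$, called \emph{arcs}, such that each number strictly between the endpoints of an arc belongs to another arc lying entirely between them. A number in no arc is \emph{free}. Thus arcs do not cross, and no free point lies under an arc. We write $|M|$ for the number of arcs.

Suppose $e\in\mathfrak{sl}_n$ has rank $r>0$ and $e^2=0$. For $M\in\cM_n$ with $|M|=r$, let $\cB_M$ be the closure of the set of flags $F\in\cB_e$ such that, for each $i$, the rank of $e$ on $F_i$ is the number of right endpoints of $M$ in $[i]$. These are the irreducible components of $\cB_e$ \cite{Steinberg}. The tableau indexing $\cB_M$ has the right endpoints of $M$ in its second column.

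An \emph{increasing labeling} of $M$ numbers the arcs by $1,2,\dots,r$ so that each arc has a larger label than the arcs under it. We identify such a labeling with the permutation $w\in S_n$ that sends the left and right endpoints of arc $j$ to $j$ and $n+1-j$, and that is decreasing on the free points. The following is proved in Section~\ref{A-sect}.

\begin{theorem}\label{intro-A}
It holds that $[\cB_M]=\sum_w[X_w]$, where $w$ runs over the increasing labelings of $M$.
\end{theorem}

\begin{example}
If $n=6$ and $M=\{\{1,4\},\{2,3\},\{5,6\}\}$, then
\[[\cB_M]=[X_{216534}]+[X_{316425}]+[X_{325416}].\]
If instead $M=\{\{2,3\},\{4,5\}\}$, so that $e$ has Jordan type $(2,2,1,1)$, then $[\cB_M]=[X_{416253}]+[X_{425163}]$.
\end{example}

Let $\WB_n$ be the group of signed permutations, with longest element $w_0=\bar1\,\bar2\cdots\bar n$, where $\bar i=-i$. The shapes of the atoms of $w_0$ may be viewed as elements of $\cM_n$. Write $\cU_M$ for the set of inverses of the atoms of shape $M$; we recall how to generate this set in Section~\ref{atoms-sect}. The next statement is a special case of Theorem~\ref{C-thm}.

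\begin{theorem}\label{intro-C}
Let $e\in\mathfrak{sp}_{2n}$ have Jordan type $(2^n)$. The $Z(e)$-orbits of components of $\cB_e$ are indexed by $\cM_n$, and the union $Y_M$ of the components indexed by $M$ has class
\[ [Y_M]=2^{|M|}\sum_{\pi\in\cU_M}[X_{w_0\pi^{-1}}].\]
If $M$ has a free point then $Y_M$ is irreducible. Otherwise it has two components with equal classes.
\end{theorem}

\begin{example}
For $n=4$ there are six shapes and eight components:
\[
\begin{array}{l|l|c|c}
M&\cU_M&\text{components}&\text{coefficient in each}\\ \hline
\varnothing&\bar4\bar3\bar2\bar1&1&1\\
\{1,2\}&\bar4\bar31\bar2&1&2\\
\{2,3\}&\bar42\bar3\bar1,\ \ \bar4\bar12\bar3&1&2\\
\{3,4\}&3\bar4\bar2\bar1,\ \ \bar23\bar4\bar1,\ \ \bar2\bar13\bar4&1&2\\
\{1,2\},\{3,4\}&3\bar41\bar2,\ \ 13\bar4\bar2,\ \ 1\bar23\bar4&2&2\\
\{1,4\},\{2,3\}&1\bar42\bar3&2&2
\end{array}
\]
\end{example}

Both formulas are instances of one rule. The precise form of the following statement is given by Theorem~\ref{main-thm} and Proposition~\ref{count-prop}.

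\begin{theorem}\label{intro-main}
Let $e$ be an element of height two in any simple Lie algebra. There is an explicit set $\cW_e\subset W$, each element $w$ of which has a shape $\sh(w)$ and a weight $m(w)$ that is a power of two, with the following property. The shapes that occur index the $Z(e)$-orbits of components of $\cB_e$. The orbit indexed by $\sigma$ consists of $\kappa\in\{1,2\}$ components, and each has class
\[ \frac1\kappa\sum_{w\in\cW_e,\ \sh(w)=\sigma}m(w)[X_w].\]
If $\fg$ is simply laced then $\kappa=m(w)=1$.
\end{theorem}

The other problem in \cite[Question 1.5]{ST2} is to expand the class of a closed orbit of a Levi subgroup into classes of components. We solve its two-column case in Theorem~\ref{levi-thm}. Our methods do not extend to elements of larger height, and we make no claim about Springer's question for them.

Section~\ref{prelim-sect} collects background. In Sections~\ref{cascade-sect} and \ref{fixed-sect} we put $e$ in general position and count the torus fixed points of $\cB_e$ in each opposite Schubert cell. Section~\ref{shape-sect} proves Theorem~\ref{intro-main}, Section~\ref{classical-sect} works out the square-zero elements in the classical types, and Section~\ref{levi-sect} treats Levi orbits. The main notation is listed in Appendix~\ref{index-sect}.

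\section{Preliminaries}\label{prelim-sect}

Fix a maximal torus $T\subset B$. Let $\Phi\supset\Phi^+$ be the roots of $G$ and of $B$, let $\ell$ be the length function of $W$, and let $B^-$ be the opposite Borel subgroup, with Lie algebra $\fb^-$. The cell $\Omega_w=B^-wB/B$ has codimension $\ell(w)$.

\subsection{General position}

The following form of Kleiman's theorem is familiar from the theory of spherical subgroups (compare \cite{Brion}). It is valid for any connected reductive group $G$.

\begin{lemma}\label{kleiman-lem}
Let $H\subset G$ be a closed subgroup with $\operatorname{Lie}(H)+\fb^-=\fg$. Let $Y\subset G/B$ be closed and $H$-stable, of pure dimension $d$, and let $Y^\circ\subset Y$ be a dense open $H$-stable subset.
\begin{enumerate}
\item[(a)] If $\ell(w)>d$ then $Y\cap\Omega_w$ is empty.
\item[(b)] If $\ell(w)=d$ then $Y\cap\Omega_w$ is a finite subset of $Y^\circ$, whose size is the coefficient of $[X_w]$ in $[Y]$.
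\end{enumerate}
\end{lemma}

\begin{proof}
The classes $[\overline{\Omega_w}]$ are dual to the classes $[X_w]$. By \cite{Kleiman}, both claims hold with $g\Omega_w$ in place of $\Omega_w$ for all $g$ in a dense open subset of $G$. The set $HB^-$ is open in $G$, so we may take $g=xb$ with $x\in H$ and $b\in B^-$. Then $Y\cap g\Omega_w=x(Y\cap\Omega_w)$, and likewise for $Y^\circ$.
\end{proof}

\subsection{Atoms and their shapes}\label{atoms-sect}

An \emph{atom} of an involution $z$ in a Coxeter group is an element $a$ of minimal length with $a^{-1}\circ a=z$, where $\circ$ is the Demazure product. Let $\cA(z)$ be the set of atoms. We write permutations as words in one-line notation. The permutations of any finite set of integers form a Coxeter group, generated by the transpositions of neighboring elements.

For $M\in\cM_n$, let $\Lambda_M$ consist of the left endpoints of $M$ and the negatives of all other elements of $[n]$. Let $\zeta_M$ be the involution of $\Lambda_M$ that exchanges $a$ and $\bar b$ for each arc $\{a<b\}$. Form a word $0_M$ by listing the negative elements of $\Lambda_M$ in increasing order, and then inserting $a$ just before $\bar b$ for each arc $\{a<b\}$. Define $\cU_M$ to be the set of words obtained from $0_M$ by repeating the move
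\begin{equation}\label{move-eq}
\cdots cab\cdots\ \longrightarrow\ \cdots bca\cdots\qquad\text{where }a<b<c .
\end{equation}

\begin{theorem}[See {\cite[\S3 and \S5]{HM}}]\label{HM-thm}
The following hold.
\begin{enumerate}
\item[(a)] The words in $\cU_M$ are the inverses of the atoms of $\zeta_M$.
\item[(b)] Viewed as signed permutations, the words in $\bigsqcup_{M\in\cM_n}\cU_M$ are the inverses of the atoms of $w_0\in\WB_n$. Each has length $n(n+1)/2$.
\end{enumerate}
\end{theorem}

Part (a) goes back to \cite{CJW,HMP2}. In the notation of \cite{HM} we have $\cU_M=\cA(w_0,M)^{-1}$, once $M$ is completed to a symmetric matching by adding the negatives of its arcs and joining each free point $i$ to $\bar i$.

The \emph{Rothe diagram} of an involution $y\in S_n$ is $\{(i,j):j<y(i),\ i<y(j)\}$. Let $\mathfrak S_a$ denote the Schubert polynomial of $a\in S_n$.

\begin{theorem}[See \cite{HMP1}]\label{product-thm}
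Suppose that $y\in S_n$ is an involution with $p$ cycles of size two, whose Rothe diagram $D$ is the Young diagram of a partition. Then
\[\prod_{(i,j)\in D,\ i\ge j}(x_i+x_j)=2^p\sum_{a\in\cA(y)}\mathfrak S_a.\]
\end{theorem}

The involutions $\zeta_M$ are of this kind after we reverse the order of their letters.

\begin{lemma}\label{diagram-lem}
Suppose $\Lambda=\{\xi_1>\dots>\xi_n\}$ contains exactly one of $\pm i$ for each $i\in[n]$. Consider the Young diagram $D=\{(i,j):\xi_i+\xi_j>0\}$.
\begin{enumerate}
\item[(a)] If $i+j\le n$ for all $(i,j)\in D$, then $\Lambda=\Lambda_M$ for some $M\in\cM_n$.
\item[(b)] If $\Lambda=\Lambda_M$ then $M$ is determined by $\Lambda$, and $D$ is the Rothe diagram of the involution $y\in S_n$ with $\xi_{y(i)}=\zeta_M(\xi_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $i\in[n]$ as an opening parenthesis if $i\in\Lambda$, and as a closing parenthesis otherwise. If $\Lambda=\Lambda_M$, then the arcs of $M$ are the matching pairs of parentheses.

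For (a), let $t>0$ and suppose $\Lambda$ has exactly $p>0$ elements that are at least $t$. Since $(p,n+1-p)\notin D$, we have $\xi_{n+1-p}\le-\xi_p\le-t$. Hence $\Lambda$ has at least $p$ elements that are at most $-t$. Every opening parenthesis is therefore matched, and the matching pairs give $M$.

For (b), we must show that $\xi,\eta\in\Lambda$ satisfy $\xi+\eta>0$ if and only if $\eta>\zeta_M(\xi)$ and $\xi>\zeta_M(\eta)$. Both conditions hold when $\xi$ and $\eta$ are positive. Both fail when $\xi$ and $\eta$ are negative, since then $\zeta_M(\xi)\ge\xi$ and $\zeta_M(\eta)\ge\eta$. Now let $\xi=a$ and $\eta=\bar c$, where $\{a<b\}\in M$ and $c>0$. If $c$ is free, the second condition says that $c<b$. If $\{a'<c\}\in M$, it says that $c<b$ and $a'<a$. As $M\in\cM_n$, in either case it is equivalent to $c<a$.
\end{proof}

\subsection{Elements of height two}

For the rest of the paper $e$ has height two. Embed $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$, conjugated so that $h\in\operatorname{Lie}(T)$ is dominant. The eigenspaces of $\ad h$ give a grading $\fg=\fg_{-2}\oplus\dots\oplus\fg_2$ with $e\in\fg_2$. Let $\Phi_i$ be the set of roots of degree $i$. Let $P=LU$ be the parabolic subgroup in which $L$ has Lie algebra $\fg_0$ and $U$ has Lie algebra $\fg_1\oplus\fg_2$. The Weyl group $W_L$ of $L$ is the stabilizer of $h$.

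It is standard that $Z(e)\subset P$ and that $L\cdot e$ is open in $\fg_2$ \cite{CM}. Since $\fg_3=\fg_4=0$, we also have $U\subset Z(e)$. The orbits of height two are as follows \cite{Pan}, where the classical orbits are given by Jordan types and the others by Bala--Carter labels:
\begin{equation}\label{list-eq}
\begin{array}{ll}
\mathfrak{sl}_n,\ \mathfrak{sp}_{2n}:\ (2^r,1,\dots,1);&\mathfrak{so}_N:\ (2^{2r},1,\dots,1),\ (3,1,\dots,1);\\[2pt]
G_2:\ A_1;\quad F_4:\ A_1,\ \tilde A_1;\quad&E_6,\ E_8:\ A_1,\ 2A_1;\quad E_7:\ A_1,\ 2A_1,\ (3A_1)''.
\end{array}
\end{equation}

\section{Cascades}\label{cascade-sect}

In this section we choose a representative of the orbit of $e$ to which Lemma~\ref{kleiman-lem} applies. Let $\operatorname{ht}(\beta)$ be the sum of the coefficients of a root $\beta$ in the basis of simple roots. Choose $\gamma_1,\gamma_2,\dots$ in turn, taking $\gamma_k$ to maximize $\operatorname{ht}$ among the roots in $\Phi_2$ orthogonal to $\gamma_1,\dots,\gamma_{k-1}$. When the process stops we have a set $\Gamma=\{\gamma_1,\dots,\gamma_r\}$. Let $e_\Gamma$ be a sum of nonzero root vectors, one for each root in $\Gamma$.

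This is the cascade of Harish-Chandra and Kostant. The next lemma is known (see \cite{MRS}), and we include its short proof.

\begin{lemma}\label{cascade-lem}
It holds that $[\fb^-\cap\fg_0,e_\Gamma]=\fg_2$ and $e_\Gamma\in L\cdot e$ and $h=\gamma_1^\vee+\dots+\gamma_r^\vee$.
\end{lemma}

\begin{proof}
No sum of two roots in $\Phi_2$ is a root. Hence any two of them have nonnegative inner product, and orthogonal ones are strongly orthogonal.

Let $\beta\in\Phi_2\setminus\Gamma$ and put $n_j=\langle\beta,\gamma_j^\vee\rangle\ge0$. The root $s_{\gamma_1}\cdots s_{\gamma_r}\beta$ has degree $2-2\sum_jn_j$, so $\sum_jn_j\le2$. We claim that each $n_j\le1$. If $n_k=2$, then $\beta$ and $2\gamma_k-\beta$ are roots in $\Phi_2$ orthogonal to every $\gamma_j$ with $j\ne k$. Since $\beta-\gamma_k$ is a root, one of these two has a larger value of $\operatorname{ht}$ than $\gamma_k$. This contradicts the choice of $\gamma_k$.

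Let $k$ be minimal with $n_k\neq0$; such an index exists because the process has stopped. Then $\alpha=\beta-\gamma_k$ is a root of degree zero, and it is negative because $\operatorname{ht}(\beta)\le\operatorname{ht}(\gamma_k)$. For $j\ne k$, the weight $\alpha+\gamma_j$ has degree two, differs from $\gamma_j$, and pairs with $\gamma_j^\vee$ to give at least $2$. By the claim it is not a root. Therefore $[\fg_\alpha,e_\Gamma]=\fg_\beta$. Since $[\operatorname{Lie}(T),e_\Gamma]=\bigoplus_j\fg_{\gamma_j}$, this proves the first assertion.

It follows that $L\cdot e_\Gamma$ is open in $\fg_2$ and so equals $L\cdot e$. After conjugating our triple by $L$ we may assume that $e=e_\Gamma$. By strong orthogonality, $h'=\sum_j\gamma_j^\vee$ lies in $[e,\fg]$ and satisfies $[h',e]=2e$. Thus $h-h'$ is an element of $\fg_0$ in both the kernel and the image of $\ad e$, and $\mathfrak{sl}_2$-theory forces it to be zero.
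\end{proof}

From now on we assume $e=e_\Gamma$.

\begin{corollary}\label{open-cor}
We have $\operatorname{Lie}(Z(e))+\fb^-=\fg$.
\end{corollary}

\begin{proof}
This says that $[\fb^-,e]=[\fg,e]$. It holds because $\fg_{-2}\oplus\fg_{-1}\subset\fb^-$, while $[\fb^-\cap\fg_0,e]=\fg_2=[\fg_0,e]$ and $[\fg_1\oplus\fg_2,e]=0$.
\end{proof}

Let $\Psi$ be the set of roots in the linear span of $\Gamma$.

\begin{lemma}\label{psi-lem}
Exactly one of the following occurs.
\begin{enumerate}
\item[(a)] $\Psi=\Gamma\sqcup-\Gamma$.
\item[(b)] $r\ge2$, and $\Psi$ is a root system of type $C_r$ with long roots $\pm\gamma_j$.
\end{enumerate}
Case (b) occurs precisely for $(2^r,1,\dots,1)$ in $\mathfrak{sp}_{2n}$ with $r\geq 2$, for $(3,1,\dots,1)$ in $\mathfrak{so}_{2n+1}$, and for $\tilde A_1$ in $F_4$.
\end{lemma}

\begin{proof}
If $\sum_jc_j\gamma_j$ is a root then each $2c_j$ is an integer. Reflecting shows that $\sum_j|c_j|\gamma_j$ is a root, of degree $\sum_j2|c_j|\le2$. So every element of $\Psi$ has the form $\pm\gamma_j$ or $\frac12(\pm\gamma_i\pm\gamma_j)$. The second form requires $r\geq 2$ and two root lengths.

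By \eqref{list-eq}, only four cases remain. We use standard coordinates $\varepsilon_i$. In $\mathfrak{sp}_{2n}$, the set $\Gamma$ consists of $r$ long roots $2\varepsilon_i$. For $(2^{2r},1,\dots,1)$ in $\mathfrak{so}_{2n+1}$, it consists of $r$ roots $\varepsilon_i+\varepsilon_{i+1}$ with disjoint supports. For $(3,1,\dots,1)$ in $\mathfrak{so}_{2n+1}$ and for $\tilde A_1$, it has the form $\{\varepsilon_i+\varepsilon_j,\varepsilon_i-\varepsilon_j\}$. The lemma is clear in each case.
\end{proof}

We call $e$ \emph{plain} in case (a) and \emph{symplectic} in case (b). If $e$ is symplectic, set $\epsilon_i=\frac12\gamma_{r+1-i}$ and $\epsilon_{\bar i}=-\epsilon_i$. The positive roots in $\Psi$ are then $2\epsilon_j$ and $\epsilon_j\pm\epsilon_i$ for $0<i<j$. We identify the Weyl group of $\Psi$ with $\WB_r$, acting on the subscripts. For $w\in W$, let $\pi(w)\in\WB_r$ be the unique element such that
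\[ \pi(w)\alpha\text{ is negative}\iff w^{-1}\alpha\text{ is positive}\qquad\text{for all }\alpha\in\Psi.\]
Up to sign and inversion, this is the pattern map of Billey and Braden \cite{BB}.

\begin{definition}\label{weight-def}
The \emph{weight} of $w\in W$ is
\[
m(w)=\begin{cases}
1&\text{if $e$ is plain and $w^{-1}\Gamma\subset\Phi^+$},\\
2^{|M|}&\text{if $e$ is symplectic and $\pi(w)\in\cU_M$ for some $M\in\cM_r$},\\
0&\text{otherwise}.
\end{cases}
\]
The \emph{shape} of $w$ is $\sh(w)=w^{-1}h$. Let $\cW_e$ be the set of elements of maximal length among those with nonzero weight.
\end{definition}

Two elements have the same shape exactly when they lie in the same coset $W_Lw$.

\section{Fixed points}\label{fixed-sect}

Let $T'$ be the identity component of $\{t\in T:\gamma_1(t)=\dots=\gamma_r(t)\}$. This torus rescales $e$, so it acts on $\cB_e\cap\Omega_w$. Let $\Xi_w$ be the set of its fixed points there.

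The centralizer $G'$ of $T'$ is a connected reductive subgroup of $L$ with root system $\Psi\cap\Phi_0$. Thus $G'=T$ if $e$ is plain, and $G'$ has roots $\epsilon_i-\epsilon_j$ for distinct $i,j\in[r]$ if $e$ is symplectic. The cell $\Omega_w$ is $T$-equivariantly a product of root subgroups, so its $T'$-fixed locus is $(B^-\cap G')wB/B$. In particular,
\begin{equation}\label{coset-eq}
\Xi_w\subset PwB/B .
\end{equation}

\begin{proposition}\label{fixed-prop}
If $m(w)>0$ then $|\Xi_w|=m(w)$. If $m(w)=0$ then $\Xi_w$ is empty or infinite.
\end{proposition}

\begin{proof}
If $e$ is plain, the only fixed point in $\Omega_w$ is $wB$, which lies in $\cB_e$ exactly when $w^{-1}\Gamma\subset\Phi^+$. This is the argument used for spherical subgroups of minimal rank; compare \cite{Ressayre}.

Assume $e$ is symplectic. Write $w=vu$, where $v$ is in the Weyl group $S_r$ of $G'$ and $u^{-1}$ sends the positive roots of $G'$ to positive roots. Let $\xi_1\xi_2\cdots\xi_r$ be the word $\pi(u)$. Then $\xi_1>\dots>\xi_r$ and $\pi(w)=\pi(u)v^{-1}$. Moreover, $u^{-1}(\epsilon_i+\epsilon_j)$ is negative exactly when $(i,j)$ lies in $D=\{(i,j):\xi_i+\xi_j>0\}$.

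The root spaces for the roots $\epsilon_i+\epsilon_j$ with $i,j\in[r]$ span a copy of the space of symmetric bilinear forms on $\CC^r$. The derived group of $G'$ acts on this space through $\mathrm{SL}_r$, and the $i$th basis vector of $\CC^r$ has weight $-\epsilon_i$. Under this identification $B\cap G'$ is the stabilizer of the standard flag, and $e$ is a nondegenerate diagonal form $q$.

The map $g\mapsto guB$ identifies the variety of complete flags in $\CC^r$ with $G'uB/B$. It takes the opposite Schubert cell $\Omega'_v$ to the fixed locus of $\Omega_w$. We have $guB\in\cB_e$ exactly when the coordinates of $g^{-1}\cdot e$ indexed by $D$ vanish. Therefore
\[ \Xi_w\cong\cH\cap\Omega'_v\qquad\text{where}\qquad\cH=\{E: q(E_i,E_j)=0\text{ for all }(i,j)\in D\}.\]

Suppose first that $\{\xi_1,\dots,\xi_r\}$ is not of the form $\Lambda_M$, so that $m(w)=0$. By Lemma~\ref{diagram-lem}(a), some $(i,j)\in D$ has $i+j>r$. Since $q$ is nondegenerate, $\cH$ is empty.

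Now suppose $\{\xi_1,\dots,\xi_r\}=\Lambda_M$, and let $y$ be the involution in Lemma~\ref{diagram-lem}(b). The variety $\cH$ is the zero locus of a section of a vector bundle with Chern roots $x_i+x_j$, for $(i,j)\in D$ with $i\geq j$, where $x_i=-c_1(E_i/E_{i-1})$. This section is transverse to the zero section, because $g\mapsto g^{-1}\cdot q$ is a submersion from $\GL_r$ to the space of symmetric forms. Let $v_0=r\cdots21\in S_r$. The polynomial $\mathfrak S_a$ represents the Schubert variety $X'_{v_0a}$ in the variety of flags in $\CC^r$, so Theorem~\ref{product-thm} gives
\[ [\cH]=2^{|M|}\sum_{a\in\cA(y)}[X'_{v_0a}].\]

Write $v=v_0a$. Under the order-preserving bijection $[r]\to\Lambda_M$, the involution $v_0yv_0$ becomes $\zeta_M$, and $(v_0av_0)^{-1}$ becomes the word $\xi_{a^{-1}(r)}\cdots\xi_{a^{-1}(1)}=\pi(w)$. Conjugation by $v_0$ is an automorphism of the Coxeter system. By Theorem~\ref{HM-thm}(a), it follows that $a\in\cA(y)$ if and only if $\pi(w)\in\cU_M$. Hence the coefficient of $[X'_v]$ in $[\cH]$ is $m(w)$.

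Finally, apply Lemma~\ref{kleiman-lem} to the orthogonal group $\OO(q)\subset\GL_r$. Its hypothesis holds because $q$ is diagonal. If $\ell(v)=\dim\cH$ then $|\cH\cap\Omega'_v|=m(w)$. In the remaining cases $m(w)=0$. The intersection is then empty if $\ell(v)>\dim\cH$, and it has no isolated points if $\ell(v)<\dim\cH$.
\end{proof}

\section{Shapes of components}\label{shape-sect}

For $\sigma=\sh(w)$, let $Y^\circ_\sigma=\cB_e\cap PwB/B$ and let $Y_\sigma$ be its closure. The locally closed, $Z(e)$-stable sets $Y_\sigma^\circ$ partition $\cB_e$. They are the pieces studied by De Concini, Lusztig, and Procesi \cite{DLP}, and the next lemma is a simple case of their results.

Let $u$ be the shortest element of $W_Lw$. Write $B_L=B\cap L$ and $I_\sigma=\fg_2\cap u\cdot\fb$, and define
\[\cH_\sigma=\{xB_L\in L/B_L: x^{-1}\cdot e\in I_\sigma\}.\]

\begin{lemma}\label{piece-lem}
The varieties $Y_\sigma^\circ$ and $\cH_\sigma$ are smooth, and the first is a bundle over the second whose fibers are affine spaces. The group $Z(e)\cap L$ permutes the connected components of each transitively.
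\end{lemma}

\begin{proof}
The natural projection $PuB/B\to L/B_L$ is an $L$-equivariant bundle whose fibers are affine spaces. Since $U$ fixes $e$, the preimage of $\cH_\sigma$ is $Y_\sigma^\circ$.

The map $L\to L\cdot e$ given by $x\mapsto x^{-1}\cdot e$ is smooth, and its fibers are the orbits of $Z(e)\cap L$. The set $L\cdot e\cap I_\sigma$ is open in a vector space, so it is smooth and, if nonempty, irreducible. Its preimage in $L$ is therefore smooth, with connected components permuted transitively by $Z(e)\cap L$. The quotient of this preimage by $B_L$ is $\cH_\sigma$.
\end{proof}

\begin{theorem}\label{main-thm}
The varieties $Y_\sigma$ for $\sigma\in\sh(\cW_e)$ are the unions of the distinct $Z(e)$-orbits of irreducible components of $\cB_e$. For each such $\sigma$ it holds that
\[ [Y_\sigma]=\sum_{w\in\cW_e,\ \sh(w)=\sigma}m(w)[X_w].\]
\end{theorem}

\begin{proof}
Let $d=\dim\cB_e$, and let $\Sigma$ be the set of shapes $\sigma$ with $\dim Y_\sigma^\circ=d$. The generic point of each component of $\cB_e$ lies in exactly one piece. By Lemma~\ref{piece-lem}, the varieties $Y_\sigma$ for $\sigma\in\Sigma$ are the unions of the distinct $Z(e)$-orbits of components.

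Corollary~\ref{open-cor} allows us to use Lemma~\ref{kleiman-lem} with $H=Z(e)$. We first take $Y=\cB_e$. If $m(w)>0$ then $\cB_e\cap\Omega_w$ is nonempty by Proposition~\ref{fixed-prop}, so $\ell(w)\le d$. If $\ell(w)=d$ then $\cB_e\cap\Omega_w$ is finite, and so it is fixed pointwise by the connected group $T'$. It therefore equals $\Xi_w$ and has exactly $m(w)$ elements. Thus
\begin{equation}\label{total-eq}
\sum_{\sigma\in\Sigma}[Y_\sigma]=\sum_{\ell(w)=d}m(w)[X_w].
\end{equation}
The left side is nonzero, so $\cW_e=\{w:\ell(w)=d\text{ and }m(w)>0\}$.

Next take $Y=Y_\sigma$ and $Y^\circ=Y_\sigma^\circ$ for $\sigma\in\Sigma$. If $\ell(w)=d$, then the coefficient of $[X_w]$ in $[Y_\sigma]$ is $|Y^\circ_\sigma\cap\Xi_w|$. By \eqref{coset-eq}, this number is $m(w)$ if $\sh(w)=\sigma$ and is zero otherwise. This proves the formula. Since every $[Y_\sigma]$ is nonzero, comparison with \eqref{total-eq} shows that $\Sigma=\sh(\cW_e)$.
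\end{proof}

As $G$ is connected, the components of $Y_\sigma$ all have the same class. To finish the proof of Theorem~\ref{intro-main}, we only need their number $\kappa(\sigma)$.

\begin{proposition}\label{count-prop}
Let $w\in\cW_e$ and $\sigma=\sh(w)$.
\begin{enumerate}
\item[(a)] If $e$ is plain then $\kappa(\sigma)=1$.
\item[(b)] Suppose $e\in\mathfrak{sp}_{2n}$ is symplectic and $\pi(w)\in\cU_M$. Then $\kappa(\sigma)=1$ if $M$ has a free point, and $\kappa(\sigma)=2$ if not.
\item[(c)] In the other two symplectic cases, $|\Phi_2|=2j+1$ is odd. Then $\kappa(\sigma)=2$ if $|\Phi_2\cap w\Phi^+|=j+1$, and $\kappa(\sigma)=1$ if not.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $\kappa(\sigma)$ divides $m(w)=1$. For the other parts, note that $\kappa(\sigma)$ is the number of connected components of $\cH_\sigma$ by Lemma~\ref{piece-lem}.

In (b) we may take $L=\GL_r\times\Sp_{2n-2r}$. Then $\cH_\sigma$ is the product of the flag variety of the second factor with the variety $\cH$ from the proof of Proposition~\ref{fixed-prop}. The group $\OO(q)$ permutes the components of $\cH$ transitively, so there are at most two.

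Suppose $M$ has a free point, so that the involution $y$ has a fixed point $i$. Choose a basis of $\CC^r$ whose Gram matrix is the permutation matrix of $y$. The flag that it spans lies in $\cH$, and this flag is fixed by the reflection negating the $i$th basis vector. Hence $\cH$ is connected. If $M$ has no free point, then $\xi_{r/2}>0$, so $(r/2,r/2)\in D$. The subspace $E_{r/2}$ is then maximal isotropic for all $E\in\cH$. Both families of maximal isotropic subspaces occur, so $\cH$ is disconnected.

In (c) the group $L$ has semisimple type $B_j$, with $j=n-1$ or $j=3$. The space $\fg_2$ is its vector representation, in which $e$ is not isotropic. The $B_L$-stable subspace $I_\sigma$ meets $L\cdot e$, so it is the orthogonal complement of an isotropic subspace of some dimension $i\le j$. Here $2j+1-i=|\Phi_2\cap w\Phi^+|$. Thus $\cH_\sigma$ is the variety of isotropic flags $F$ with $F_i\subset e^\perp$. Since $e^\perp$ is nondegenerate of dimension $2j$, this variety has two components if $i=j$ and one if $i<j$.
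\end{proof}

\begin{corollary}
Components of $\cB_e$ in different $Z(e)$-orbits have no Schubert class in common. A linear combination of the classes $[Y_\sigma]$ for $\sigma\in\sh(\cW_e)$ is therefore Schubert nonnegative if and only if its coefficients are nonnegative.
\end{corollary}

\section{Classical types}\label{classical-sect}

We now list $\cW_e$ for each square-zero element of a classical Lie algebra. In each case the shapes can be read as noncrossing matchings.

\subsection{Type A}\label{A-sect}

Let $e\in\mathfrak{sl}_n$ have Jordan type $(2^r,1^k)$, and take $B$ to be upper triangular. Then $h=\operatorname{diag}(1^r,0^k,(-1)^r)$, and $\gamma_j$ is the root in matrix position $(j,n+1-j)$. The element $e$ is plain.

\begin{proof}[Proof of Theorem~\ref{intro-A}]
We have $m(w)=1$ exactly when $j$ precedes $n+1-j$ in the word $w$ for each $j\in[r]$. For such $w$, join the positions of $j$ and $n+1-j$ by an arc labeled $j$, and call the other $k$ positions free. There is no inversion between the two ends of an arc. We bound the remaining inversions as follows.
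\begin{itemize}
\item Two free points contribute at most one inversion.
\item An arc and a free point contribute no inversions if the point is under the arc, and one otherwise.
\item The letters on two arcs form one of the patterns $1234$, $1243$, $2134$, $1423$, $2314$, or $2143$. They contribute at most two inversions, with equality for the last three patterns. These are the cases in which the arcs are side by side, or in which the arc with the smaller label is under the other.
\end{itemize}
Hence $\ell(w)\le\binom k2+kr+2\binom r2$, with equality exactly when the arcs form some $M\in\cM_n$ and $w$ is an increasing labeling of $M$. These permutations make up $\cW_e$.

The shape $w^{-1}h$ records the sets of left and right endpoints of $M$, which determine $M$. On the orbit $PwB/B$, the rank of $e$ on $F_i$ is the number of right endpoints in $[i]$. The component $Y_{\sh(w)}$ is therefore $\cB_M$, and the result follows from Theorem~\ref{main-thm}.
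\end{proof}

\subsection{Type C}

In types B, C, and D we take the roots $\varepsilon_j\pm\varepsilon_i$ with $0<i<j\leq n$ to be positive, and we let signed permutations act on subscripts, with $\varepsilon_{\bar i}=-\varepsilon_i$. Given $w\in W$, write $-w^{-1}=p_1p_2\cdots p_n$. Then
\begin{equation}\label{length-eq}
|\Phi^+|-\ell(w)=\sum_{i<j}\delta(p_i,p_j)+\nu,\qquad\text{where }
\delta(x,y)=\begin{cases}0&\text{if }y>|x|,\\1&\text{if }|y|<|x|,\\2&\text{if }y<-|x|.\end{cases}
\end{equation}
Here $\nu$ is the number of negative letters $p_i$ in types B and C, and $\nu=0$ in type D. For a set $S$ of letters following $x$, we have
\begin{equation}\label{excess-eq}
\sum_{y\in S}\delta(x,y)=|S|+|\{y\in S:y<-|x|\}|-|\{y\in S:y>|x|\}|.
\end{equation}

Let $e\in\mathfrak{sp}_{2n}$ have Jordan type $(2^r,1^{2k})$, where $n=r+k$. Suppose $M\in\cM_n$ has at least $k$ free points, and let $i_1<\dots<i_k$ be the $k$ largest. Define $\cU^k_M$ to be the set of words $i_1\cdots i_k\,\omega$, where $\omega$ is obtained by deleting $\overline{i_1},\dots,\overline{i_k}$ from $0_M$ and then applying any sequence of moves \eqref{move-eq}. These are the inverses of the relative atoms denoted $\cA_k(w_0,M)$ in \cite[\S7]{HM}.

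\begin{theorem}\label{C-thm}
The $Z(e)$-orbits of components of $\cB_e$ are indexed by the matchings $M\in\cM_n$ with at least $k$ free points. The union $Y_M$ of the components indexed by $M$ has class
\[ [Y_M]=2^{|M|}\sum_{p\in\cU^k_M}[X_{w_0p^{-1}}].\]
It has two components if $M$ has exactly $k$ free points, and is irreducible otherwise.
\end{theorem}

\begin{proof}
Here $\Gamma=\{2\varepsilon_i:i>k\}$. The word $\pi(w)$ is obtained from $p_{k+1}\cdots p_n$ by standardizing the absolute values and keeping the signs. When $r=1$ the element $e$ is plain, but defining $\pi(w)$ in this way, the first two lines of Definition~\ref{weight-def} agree.

Suppose $\pi(w)\in\cU_{M'}$ for some $M'\in\cM_r$, and transport $M'$ to the set $\{|p_{k+1}|,\dots,|p_n|\}$. By Theorem~\ref{HM-thm}(b), the last $r$ letters contribute $r(r+1)/2$ to \eqref{length-eq}. The first $k$ letters by themselves contribute zero if they are positive and increasing, and more otherwise. By \eqref{excess-eq}, the pairs formed by one of the first $k$ letters $x$ and the last $r$ letters contribute
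\[ r+(\text{number of arcs of $M'$ over }|x|)+(\text{number of free points of $M'$ exceeding }|x|).\]
So $\ell(w)$ is maximal exactly when the arcs of $M'$ form an element $M\in\cM_n$ whose $k$ largest free points are $p_1<\dots<p_k$. This says that $-w^{-1}\in\cU_M^k$.

The shape of $w$ records the set $\{p_{k+1},\dots,p_n\}$, which determines $M$ and is determined by it. The result now follows from Theorem~\ref{main-thm} and Proposition~\ref{count-prop}.
\end{proof}

\subsection{Types B and D}

Let $e$ be an element of $\mathfrak{so}_{2n+1}$ or $\mathfrak{so}_{2n}$ with Jordan type $(2^{2r},1,\dots,1)$, and set $k=n-2r$. We take $h$ to have $\varepsilon_i(h)=1$ for $i>k$ and $\varepsilon_i(h)=0$ for $0<i\le k$. In type D with $k=0$ there is a second orbit of this Jordan type, whose formulas are obtained by applying the diagram automorphism.

\begin{theorem}\label{BD-thm}
The set $\cW_e$ consists of the elements $w\in W$ for which
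\[ -w^{-1}=i_1\cdots i_k\ \overline{b_1}\,a_1\ \overline{b_2}\,a_2\ \cdots\ \overline{b_r}\,a_r,\]
subject to the following conditions:
\begin{enumerate}
\item[(1)] $|i_1|<i_2<\dots<i_k$, and $|a_j|<b_j$ for all $j$;
\item[(2)] no letter $x$ to the left of $\overline{b_j}$ has $a_j<|x|<b_j$;
\item[(3)] in type B, all of the letters $i_1,\dots,i_k,a_1,\dots,a_r$ are positive.
\end{enumerate}
The components of $\cB_e$ are indexed by the sets $\{(a_1,b_1),\dots,(a_r,b_r)\}$ that occur. The class of a component is the sum of $[X_w]$ over all $w\in\cW_e$ that give the corresponding set.
\end{theorem}

\begin{proof}
The element $e$ is plain, with $\Gamma=\{\varepsilon_{k+2j-1}+\varepsilon_{k+2j}:j\in[r]\}$. So $m(w)=1$ exactly when each of the $r$ final pairs $(x,y)=(p_{k+2j-1},p_{k+2j})$ has $x+y<0$. We minimize \eqref{length-eq} among such words.

Each final pair has $\delta(x,y)\ge1$, with equality exactly when it has the form $(\bar b,a)$ with $|a|<b$. It also has at least one negative letter. The first $k$ letters contribute nothing to the sum of the terms $\delta$ among themselves exactly when $|p_1|<p_2<\dots<p_k$. By \eqref{excess-eq}, a final pair and an earlier letter $x'$ together contribute at least $2$. For a pair $(\bar b,a)$ with $|a|<b$, equality holds unless $a<|x'|<b$.

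Conditions (1)--(3) say that all of these bounds are attained. They are satisfied by the word $1\,2\cdots k\ \overline{k+2}\,(k+1)\ \overline{k+4}\,(k+3)\cdots$. In type D they remain true if we negate the letter $1$, so they are also satisfied by a word of the required parity. This proves the description of $\cW_e$.

The shape of $w$ records the set of the last $2r$ letters, so it remains to recover the pairs $(a_j,b_j)$ from this set. By (2), the arcs $\{|a_j|,b_j\}$ form an element of $\cM_n$. An arc with $a_j<0$ cannot lie under the arc of another pair, since (2) would fail whichever pair came first. The arcs with $a_j>0$ are therefore found by matching positive letters with negative letters as parentheses, in order of absolute value. The other arcs are side by side, so they join the remaining letters in consecutive pairs. Now apply Theorem~\ref{main-thm} and Proposition~\ref{count-prop}(a).
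\end{proof}

\section{Closed Levi orbits}\label{levi-sect}

Fix a decomposition $\CC^n=V_+\oplus V_-$ with $0<\dim V_-=r\le n/2$. The closed orbits of $K=\GL(V_+)\times\GL(V_-)$ on the flag variety are indexed by the sequences $c\in\{+,-\}^n$ with $r$ minus signs. The orbit $\cR_c$ consists of the flags $F$ with $F_i=(F_i\cap V_+)\oplus(F_i\cap V_-)$ for all $i$, such that $\dim(F_i\cap V_-)$ increases exactly when $c_i=-$. Its class does not depend on the choice of decomposition, and its Schubert expansion is known \cite{BP,CJW,Wyser}. Say that $M\in\cM_n$ is \emph{compatible} with $c$ if $c_a\ne c_b$ for each arc $\{a,b\}\in M$.

\begin{theorem}\label{levi-thm}
It holds that $[\cR_c]=\sum_M[\cB_M]$, where the sum is over all $M\in\cM_n$ with $r$ arcs that are compatible with $c$.
\end{theorem}

\begin{proof}
We work in $\GL_n$. Let $f_1,\dots,f_n$ be the standard basis, and write $j'=n+1-j$. Take $V_\pm$ to be the eigenspaces of the permutation matrix $s$ that exchanges $f_j$ and $f_{j'}$ for each $j\in[r]$. For each strictly upper triangular matrix unit $x$, the conjugate $sxs$ is either $x$ or is lower triangular. Since $x+sxs\in\operatorname{Lie}(K)$, Lemma~\ref{kleiman-lem} applies with $H=K$.

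We have $\dim\cR_c=\binom r2+\binom{n-r}2$, which is the common length of the elements of $\cW_e$ in Section~\ref{A-sect}. Let $w$ have this length. The finite set $\cR_c\cap\Omega_w$ is fixed pointwise by the torus $\{t\in T:t_j=t_{j'}\text{ for }j\in[r]\}\subset K$. A fixed point of this torus in $\Omega_w$ is obtained from the basis $f_{w(1)},\dots,f_{w(n)}$ by replacing $f_j$ with $f_j+z_jf_{j'}$, for some $z_j\in\CC$, whenever $j\in[r]$ precedes $j'$ in $w$.

This flag is $s$-stable exactly when every $j\in[r]$ precedes $j'$ and every $z_j$ is $\pm1$. The first condition says that $w\in\cW_e$, so $w$ is an increasing labeling of some $M$. The sign sequence of the flag then has $+$ at the free points of $M$, and has the signs of $z_j$ and $-z_j$ at the two ends of arc $j$. Hence $\cR_c\cap\Omega_w$ is a single point if $w$ is an increasing labeling of a matching compatible with $c$, and is empty otherwise. Comparing with Theorem~\ref{intro-A} completes the proof.
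\end{proof}

Spink and Tewari \cite{ST2} identify the degree polynomials of $\cR_c$ and $\cB_M$ with Specht polynomials and Joseph polynomials. Theorems~\ref{intro-A} and \ref{levi-thm} therefore give both of the expansions requested in \cite[Question 1.5]{ST2} for all two-column shapes. Their convention for indexing components by tableaux differs from ours by evacuation.

There is a parallel statement in type C. The closed orbits $\mathcal O_c$ of the Levi subgroup $\GL_n\subset\Sp_{2n}$ on the flag variety are indexed by the sequences $c\in\{+,-\}^n$. By the type CI theorem in \cite[\S8]{HM},
\[ [\mathcal O_c]=\sum_M2^{|M|}\sum_{\pi\in\cU_M}[X_{w_0\pi^{-1}}],\]
where $M$ runs over the elements of $\cM_n$ compatible with $c$. Theorem~\ref{intro-C} identifies each term of the outer sum.

\begin{corollary}
Let $e\in\mathfrak{sp}_{2n}$ have Jordan type $(2^n)$. Then $[\mathcal O_c]=\sum_M[Y_M]$, where the sum is over all $M\in\cM_n$ compatible with $c$.
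\end{corollary}

\appendix
\section{Index of symbols}\label{index-sect}

\begin{center}
\begin{tabular}{l|l|l}
Symbol&Meaning&Defined in\\ \hline
$\cM_n$&Noncrossing matchings with no free point under an arc&\S\ref{outline-sect}\\
$\Omega_w$&The opposite Schubert cell $B^-wB/B$&\S\ref{prelim-sect}\\
$\Lambda_M$, $\zeta_M$, $0_M$&Letters, involution, and initial word of $M$&\S\ref{atoms-sect}\\
$\cU_M$&Inverse atoms of $w_0\in\WB_n$ with shape $M$&\S\ref{atoms-sect}\\
$\Gamma$, $\Psi$&The cascade in $\Phi_2$ and the roots in its span&\S\ref{cascade-sect}\\
$\pi(w)$&Signed permutation attached to $w$ when $e$ is symplectic&\S\ref{cascade-sect}\\
$m(w)$, $\sh(w)$, $\cW_e$&Weight, shape, and longest elements of nonzero weight&Def.~\ref{weight-def}\\
$\Xi_w$&Fixed points of $T'$ in $\cB_e\cap\Omega_w$&\S\ref{fixed-sect}\\
$Y_\sigma$, $\kappa(\sigma)$&Union and number of the components of shape $\sigma$&\S\ref{shape-sect}
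\end{tabular}
\end{center}

\end{document}
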